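\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
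\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Geometry and arithmetic of log K3 surfaces\\ of arbitrary Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field $k$ of characteristic $0$, Harpaz classified the log K3 surfaces which are ample and have geometric Picard rank $0$ by the set $H^1(k,\DD_5)$. We remove both hypotheses, and classify all non-proper log K3 surfaces over $k$ by a Galois action together with a period. In Picard rank $0$ ampleness turns out to be automatic. The ample log K3 surfaces with singular boundary form thirteen families, for which we make the classification explicit. We then determine which split members of these families over $\QQ$ have a model with Zariski dense integral points. Finally, we disprove Harpaz's conjecture on the logarithmic growth of $S$-integral points in Picard rank $0$.
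\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a variety over a number field $k$, and let $S$ be a finite set of places which includes the archimedean ones. A \textbf{model} of $X$ is a separated scheme $\X$ of finite type over the ring of $S$-integers $\OO_S$ with generic fiber $X$. This paper concerns \textbf{log K3 surfaces}: simply connected surfaces which are the complement of an anticanonical simple normal crossing divisor $D$ in a smooth projective surface. We always assume that $D\neq\emptyset$.

One would like to know which log K3 surfaces exist over a given field, and how many integral points they have. For a dense open subset $U\subseteq X$ and the height $H$ of an ample divisor on a compactification, put
$$N_U(B)=\#\{P\in\X(\OO_S)\cap U(k)\mid H(P)\leq B\}.$$

\begin{conj}[{\cite[\S1]{Ha}}]\label{c:log}
If $\X$ is a smooth model of a log K3 surface with $\Pic(X_{\kb})=0$, then $N_U(B)=O((\log B)^b)$ for some $U$ and some $b$.
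\end{conj}

To test this conjecture Harpaz considered \textbf{ample} log K3 surfaces, those for which $D$ can be chosen ample, and proved the following classification theorem. Here $\DD_n$ is the dihedral group of order $2n$, and the \textbf{Picard rank} is the rank of $\Pic(X_{\kb})$.

\begin{thm}[\cite{Ha}]\label{t:harpaz}
Over a field $k$ of characteristic $0$, the isomorphism classes of ample log K3 surfaces of Picard rank $0$ are in bijection with $H^1(k,\DD_5)$.
\end{thm}

Our main purpose is to remove both hypotheses from Theorem~\ref{t:harpaz}. The divisor $D$ is either a smooth curve of genus $1$ or a cycle of rational curves, in which case we call $X$ \textbf{nodal}. Nodal log K3 surfaces of Picard rank $r$ fall into \textbf{types}, each of which can be specified by $r+2$ primitive vectors generating $\ZZ^2$. To a type we attach a lattice $\Lambda$ of rank $r$, a discrete group $G$ acting on $\Lambda$, and a character $\chi:G\to\{\pm1\}$.

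A \textbf{period datum} over $k$ consists of a continuous homomorphism $\rho$ from $\Gamma_k=\Gal(\kb/k)$ to $G$ and a homomorphism $\phi:\Lambda\to\kb^*$ such that
\begin{equation}\label{e:datum}
\phi(\rho(\gamma)x)=\gamma(\phi(x))^{\chi(\rho(\gamma))}\qquad(\gamma\in\Gamma_k,\ x\in\Lambda).
\end{equation}
Two data are \textbf{equivalent} if they become conjugate under $G$ once $\rho$ is taken modulo the reflections in the roots killed by $\phi$ (Definition~\ref{d:datum}).

\begin{thm}[See Theorems~\ref{t:nodal} and~\ref{t:smooth}]\label{t:main}
Let $k$ be a field of characteristic $0$. For every type, of any Picard rank, the $k$-isomorphism classes of nodal log K3 surfaces of that type are in natural bijection with the equivalence classes of period data. The same holds for log K3 surfaces with smooth boundary, where $G$ is a Weyl group and the period takes values in the geometric Picard group of a genus $1$ curve over $k$, which is part of the datum.
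\end{thm}

The class $\alpha_X\in H^1(k,G)$ of the Galois action attached to $X$ extends Harpaz's characteristic class. In Picard rank $0$ we obtain the following.

\begin{thm}[See Theorem~\ref{t:rank0}]\label{t:rank0-intro}
Every log K3 surface of Picard rank $0$ is ample. Thus $H^1(k,\DD_5)$ classifies all log K3 surfaces of Picard rank $0$ over $k$.
\end{thm}

This is special to rank $0$. In rank $1$ there are infinitely many types, and a surface may be ample over $\kb$ without being ample over $k$. For ample surfaces of any rank we determine all the terms in the classification.

\begin{thm}[See \S\ref{ss:ample}]\label{t:ample-intro}
There are exactly thirteen types of ample nodal log K3 surfaces. They are distinguished by $\Lambda$, and $G=W(\Lambda)\rtimes\BB$, where $W(\Lambda)$ is the Weyl group and $\BB$ is as follows:
$$\begin{array}{c|ccccccc}
\Lambda&\tA_0&\tA_1&\tA_2&\tD_1,\tD_2,\tD_3&\tD_4&\tE_1,\dots,\tE_5&\tE_6\\ \hline
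\BB&\DD_5&\DD_3&\DD_4&\DD_\infty&\PGL_2(\ZZ)&\DD_\infty&\DD_2
\end{array}$$
A period datum defines an ample surface if and only if $\phi$ kills no root and, for the types $\tE_1,\dots,\tE_5$, the image of $\rho$ in $\DD_\infty$ avoids a specified one of the two conjugacy classes of reflections.
\end{thm}

Theorem~\ref{t:harpaz} is the first column of this table. The geometric input for Theorem~\ref{t:main} is the Torelli theorem of Gross, Hacking and Keel~\cite{GHK}, which concerns complex surfaces with a labelled and oriented anticanonical cycle. We pass from such pairs to open surfaces, whose isomorphisms need not preserve a given compactification, and descend to $k$. For smooth boundaries we use the classical action of the Weyl group on blow-ups along a cubic, as in~\cite{Hb,Mc}.

Over an algebraically closed field, Mandel~\cite{Ma} classified log Calabi--Yau surfaces in terms of their tropicalization and computed the action of the cluster modular group on it. The orientation preserving parts of our groups $\BB$ occur in his work, and our computation uses the same integral linear structure. Automorphism groups of the cubic surfaces in our list are studied in~\cite{CL,KV,CPS}. Complex affine surfaces of logarithmic Kodaira dimension $0$ with trivial Picard group and constant units are listed in~\cite{PR}.

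We now return to integral points. Harpaz proved that if $X/\QQ$ is ample of Picard rank $0$ and $\alpha_X=0$, then $\X(\ZZ)$ is never Zariski dense. The classification shows exactly how far this extends.

\begin{thm}[See \S\ref{ss:zariski}]\label{t:zariski}
Let $X$ be an ample nodal log K3 surface over $\QQ$ with $\alpha_X=0$. Then $X$ has a model over $\ZZ$ with Zariski dense integral points if and only if its type is not $\tA_0$, $\tA_1$ or $\tA_2$.
\end{thm}

Our last result is that Conjecture~\ref{c:log} is false. It fails for the very surface on which Harpaz verified it over $\ZZ$, as soon as $\OO_S$ has infinitely many units.

\begin{thm}[See \S\ref{ss:counter}]\label{t:counter-intro}
Let $\X\subseteq\A^3_{\OO_S}$ be given by $(xy-1)t=x-1$. Then Conjecture~\ref{c:log} holds for $\X$ if and only if $|S|=1$. If $|S|\geq2$, then for every dense open $U$, every $c<\log2$ and all large $B$,
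\begin{equation}\label{e:lower}
N_U(B)\geq\exp\left((\log B)^{c/\log\log\log B}\right).
\end{equation}
\end{thm}

This applies, for instance, over $\ZZ[1/2]$ and $\ZZ[\sqrt2]$. We do not settle the conjecture over $\ZZ$ for surfaces with $\alpha_X\neq0$; numerical evidence for that case can be found in~\cite{BW}.

\section{Preliminaries}
\setcounter{thm}{0}

Until \S\ref{s:points}, $k$ is any field of characteristic $0$. We use the terminology of~\cite{Ha}.

\begin{define}
A \textbf{log K3 structure}, or simply a \textbf{structure}, on a smooth geometrically integral surface $X$ is a smooth projective compactification $Y$ over $k$ such that $D=Y\setminus X$ is a non-empty simple normal crossing divisor with $K_Y+D\sim0$. It is \textbf{ample} if $D$ is ample. A \textbf{log K3 surface} is a geometrically simply connected surface which admits a structure.
\end{define}

We recall some facts from~\cite[\S2 and \S3.1]{Ha}. The surface $Y_{\kb}$ is rational. Either $D$ is a smooth curve of genus $1$ and the structure is unique, or $D_{\kb}$ is a cycle of $n\geq2$ rational curves $D_i$. In the second case, blowing up a node of $D$ gives a new structure, called a \textbf{corner blow-up}; we use the same name for a sequence of these. Any two structures have a common corner blow-up. We write $\G(D)$ for the dual graph of $D_{\kb}$, weighted by the \textbf{self-intersection sequence} $a_i=D_i^2$. The \textbf{splitting field} of $X$ is the field cut out by the Galois action on $\G(D)$.

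For the rest of this section we work over $\kb$. Let $D$ be an anticanonical cycle on a rational surface $Y$. After a corner blow-up, $(Y,D)$ has a \textbf{toric model}~\cite[Lemma 1.3]{GHK}. This means that $Y$ is obtained from a smooth toric surface by blowing up $m$ smooth points of the toric boundary, possibly infinitely near, and that $D$ is the strict transform of this boundary. Let $v_1,\dots,v_m\in\ZZ^2$ be the primitive generators of the rays corresponding to these points.

\begin{lem}\label{l:toric}
The following are equivalent:
\begin{enumerate}
\item $X=Y\setminus D$ is simply connected.
\item The classes $[D_i]$ are part of a basis of $\Pic(Y)$.
\item The vectors $v_j$ generate $\ZZ^2$.
\end{enumerate}
In this case $X$ has Picard rank $m-2$.
\end{lem}
\begin{proof}
Since $X$ contains an open torus, $\pi_1(X)$ is abelian. By Kummer theory it is therefore trivial if and only if $X$ has only constant units and $\Pic(X)$ is torsion free, which is (2). By unimodularity, (2) says that the map $\Pic(Y)\to\ZZ^n$, $x\mapsto(x\cdot D_i)$, is onto. For the toric surface this map has cokernel $\ZZ^2$, and the exceptional classes map to the $v_j$. This gives the equivalence with (3). Finally, $\Pic(Y)$ has rank $n-2+m$.
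\end{proof}

For a class $\delta$ with $\delta^2=-2$ we denote by $s_\delta$ the reflection $x\mapsto x+(x\cdot\delta)\delta$.

\begin{lem}\label{l:walls}
Let $(Y,D)$ be a structure on a log K3 surface, nodal or not, and let $R$ be the set of $\delta\in\Pic(Y)$ such that $\delta^2=-2$ and $\delta|_D$ is trivial.
\begin{enumerate}
\item If $\delta\in R$ then $\delta$ or $-\delta$ is effective.
\item A product of reflections in elements of $R$ which preserves the ample cone is the identity.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that neither $\delta$ nor $-\delta$ is effective. Then $h^2(-\delta)=h^0(\delta-D)=0$, so Riemann--Roch and Serre duality give $h^1(\delta-D)=h^1(-\delta)=0$. A non-zero section of $\delta|_D$ then lifts to $Y$, a contradiction. This proves (1).

The reflections in $R$ preserve $R$ and generate a discrete reflection group of the hyperbolic space attached to $\Pic(Y)$. Such a group permutes its chambers simply transitively. By (1) the ample cone lies in a single chamber, and (2) follows.
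\end{proof}

Now let $X$ be nodal, and let $\Lambda_X\subseteq\Pic(Y)$ be the orthogonal complement of the $D_i$. Restriction of line bundles gives the \textbf{period}
$$\phi_X:\Lambda_X\longrightarrow\Pic^0(D)=H^1(\G(D),\ZZ)\otimes\kb^*,$$
where $H^1(\G(D),\ZZ)\cong\ZZ$. Let $W_X$ be the group generated by the reflections in the $(-2)$-curves contained in $X$. None of these objects changes under corner blow-ups.

Let $C^{++}(Y)$ be the set of real classes $x$ in the positive cone such that $x\cdot E\geq0$ for every effective class $E$ with $E^2=K_Y\cdot E=-1$.

\begin{thm}[{\cite[Lemma 2.13, Proposition 2.9, Theorem 1.8]{GHK}}]\label{t:GHK}
Let $(Y,D)$ and $(Y',D')$ be structures on nodal log K3 surfaces $X$ and $X'$.
\begin{enumerate}
\item The cone $C^{++}$ is invariant under $W_X$ and under deformations of $(Y,D)$.
\item If $(Y,D)$ has a toric model, every homomorphism $\Lambda_X\to\Pic^0(D)$ is the period of a pair obtained by moving the blown-up points.
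\item Let $\beta:\G(D)\to\G(D')$ be an isomorphism, and let $\mu:\Pic(Y)\to\Pic(Y')$ be an isometry with $\mu[D_i]=[\beta(D_i)]$. Suppose that $(\beta,\mu)$ respects $C^{++}$ and the periods. Then there is a unique isomorphism $f:(Y,D)\to(Y',D')$ which induces $\beta$ and satisfies $f_*\in\mu W_X$.
\end{enumerate}
\end{thm}

These results are stated over $\CC$ in~\cite{GHK}, and hold over $\kb$ by the Lefschetz principle. In general $f$ is unique up to the dual of the cokernel of $\Pic(Y)\to\ZZ^n$, which vanishes here by Lemma~\ref{l:toric}.

\section{Geometry of log K3 surfaces}

\subsection{The characteristic class and the period}

An isomorphism of log K3 surfaces need not extend to prescribed compactifications. We therefore start by making the data of Theorem~\ref{t:GHK} independent of the structure.

\begin{define}
Let $X,X'$ be nodal log K3 surfaces over $\kb$. A \textbf{boundary isomorphism} from $X$ to $X'$ is an isomorphism of weighted graphs $\beta:\G(D)\to\G(D')$, for some structures $(Y,D)$ and $(Y',D')$. An \textbf{isometry} from $X$ to $X'$ is such a $\beta$ together with a lattice isometry $\mu:\Pic(Y)\to\Pic(Y')$ satisfying $\mu[D_i]=[\beta(D_i)]$. Both extend canonically to the blow-ups of $Y$ and $Y'$ at corresponding nodes, and we identify them with their extensions. An isometry is \textbf{admissible} if it respects $C^{++}$ on all sufficiently high corner blow-ups. If there is an admissible isometry, we say that $X$ and $X'$ have the same \textbf{type}.
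\end{define}

Boundary isomorphisms and isometries can be composed, by passing to common corner blow-ups. By Theorem~\ref{t:GHK}(1) the type is determined by the vectors $v_j$ of a toric model.

Fix a type and a surface $X_0$ of this type, and put $\Lambda=\Lambda_{X_0}$. Let $G$ be the group of admissible isometries of $X_0$ and $\BB$ the group of its boundary automorphisms. We have homomorphisms $G\to\BB\to\{\pm1\}$, the second being the action on $H^1(\G(D),\ZZ)$. Their composite is the character $\chi$.

A boundary isomorphism carries each structure to a structure with the same weighted graph: represent it on a corner blow-up of the given structure, and contract the corresponding curves on the other side. Thus $\BB$ acts on the set of structures on $X_0$. Two structures lie in one orbit exactly when their weighted graphs are isomorphic, and the stabilizer of a structure is the automorphism group of its weighted graph.

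\begin{define}
A \textbf{root} is an element $\delta\in\Lambda$ with $\delta^2=-2$ such that $(\mathrm{id},s_\delta)\in G$. For a homomorphism $\phi:\Lambda\to\kb^*$, let $W_\phi\subseteq G$ be the subgroup generated by the reflections in the roots with $\phi(\delta)=1$.
\end{define}

The group $G$ acts on such homomorphisms by $(g\phi)(x)=\phi(g^{-1}x)^{\chi(g)}$. Clearly $W_\phi$ fixes $\phi$, and we have $gW_\phi g^{-1}=W_{g\phi}$ and $W_{\gamma\circ\phi}=W_\phi$ for $\gamma\in\Gamma_k$.

A \textbf{marking} of $X$ is an admissible isometry from $X$ to $X_0$. After orienting the boundary of $X_0$, we may view the period of a marked surface as a homomorphism $\Lambda\to\kb^*$. We call an isomorphism of schemes $f:X\to X'$ \textbf{$\gamma$-linear} if $f_*$ acts on constants by $\gamma$. Such an $f$ carries structures to structures, and so induces an admissible isometry $f_*$. If $X$ and $X'$ are marked we regard $f_*$ as an element of $G$.

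\begin{prop}\label{p:torelli}
Every $\phi:\Lambda\to\kb^*$ is the period of a marked surface. If $X,X'$ are marked surfaces with periods $\phi,\phi'$, then $f\mapsto f_*W_\phi$ is a bijection from the $\gamma$-linear isomorphisms $X\to X'$ to the cosets $gW_\phi$ with $g(\gamma\circ\phi)=\phi'$.
\end{prop}
\begin{proof}
The first claim follows from Theorem~\ref{t:GHK}(1) and (2), since corner blow-ups can be performed in families. For the second, the conjugate of $X$ by $\gamma$ is marked and has period $\gamma\circ\phi$, so we may assume that $\gamma=1$. The class of a $(-2)$-curve in $X$ is killed by $\phi$ and is a root by Theorem~\ref{t:GHK}(1). Hence $W_X\subseteq W_\phi$, and our map is onto by Theorem~\ref{t:GHK}(3).

For injectivity, let $f$ be an automorphism of $X$ with $f_*\in W_\phi$. Its image in $\BB$ is trivial, so it extends to an automorphism of a structure. Lemma~\ref{l:walls} gives $f_*=1$, and the uniqueness in Theorem~\ref{t:GHK}(3) gives $f=\mathrm{id}$.
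\end{proof}

Let $X$ now be defined over $k$, and choose a marking of $X_{\kb}$. The Galois action on $X_{\kb}$ gives a homomorphism $\rho_X:\Gamma_k\to G$ with open kernel, and $(\rho_X,\phi_X)$ satisfies~\eqref{e:datum}. A change of marking conjugates this pair. We call $\alpha_X=[\rho_X]\in H^1(k,G)$ the \textbf{characteristic class} of $X$.

\subsection{The classification theorem}

\begin{define}\label{d:datum}
Two period data $(\rho,\phi)$ and $(\rho',\phi')$ are \textbf{equivalent} if there is a $g\in G$ such that $\phi'=g\phi$ and $g^{-1}\rho'(\gamma)g\in\rho(\gamma)W_\phi$ for all $\gamma\in\Gamma_k$.
\end{define}

\begin{thm}\label{t:nodal}
The map $X\mapsto(\rho_X,\phi_X)$ is a bijection from the $k$-isomorphism classes of nodal log K3 surfaces of the given type to the equivalence classes of period data over $k$.
\end{thm}
\begin{proof}
Condition~\eqref{e:datum} says that $\rho(\gamma)(\gamma\circ\phi)=\phi$. In particular $\rho(\gamma)$ normalizes $W_\phi$.

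Suppose that $X$ and $X'$ have equivalent data. Choose markings for which both periods equal $\phi$ and the two Galois actions agree modulo $W_\phi$. By Proposition~\ref{p:torelli} there is a unique isomorphism $f:X_{\kb}\to X'_{\kb}$ with $f_*\in W_\phi$. Its Galois conjugates have the same property, so $f$ is defined over $k$.

Conversely, let $(\rho,\phi)$ be a period datum, and let $Z$ be a marked surface over $\kb$ with period $\phi$. For each $\gamma$ there is a unique $\gamma$-linear automorphism $f_\gamma$ of $Z$ with $(f_\gamma)_*\in\rho(\gamma)W_\phi$. Uniqueness gives $f_{\gamma\gamma'}=f_\gamma f_{\gamma'}$. Choose a structure $(Y,D)$ on $Z$ and descend it to a finite Galois extension $k'/k$. Enlarging $k'$, we may assume that $\Gamma_{k'}$ lies in the kernel of $\rho$ and acts trivially on $\Pic(Y)$ and $\G(D)$. By uniqueness again, the $f_\gamma$ with $\gamma\in\Gamma_{k'}$ give the natural Galois action. Our action of $\Gamma_k$ is therefore continuous, and $Y$ has finitely many translates $Y_1,\dots,Y_l$.

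Let $Y^*$ be the minimal resolution of the normalization of the closure of $Z$ in $\prod Y_j$. It is projective, and the action of $\Gamma_k$ extends to it. Any common corner blow-up of the $Y_j$ dominates $Y^*$. Hence the $2$-form with divisor $-D$ on $Y$ has a pole along every exceptional curve of $Y^*\to Y$. The blow-up of a point which is not a node creates no such pole, so $Y^*$ is a corner blow-up of $Y$. By Galois descent, $Y^*$ and its boundary descend to $k$. We obtain a log K3 surface $X$ with $\phi_X=\phi$ and $\rho_X(\gamma)=(f_\gamma)_*$, whose datum is equivalent to $(\rho,\phi)$.
\end{proof}

We turn to smooth boundaries. Let $I_r$ be the lattice with orthogonal basis $e_0,\dots,e_r$, where $e_0^2=1$ and $e_i^2=-1$ for $i>0$, and put $\kappa=-3e_0+e_1+\dots+e_r$. The \textbf{simple roots} are $e_i-e_{i+1}$ for $1\leq i<r$ and, if $r\geq3$, also $e_0-e_1-e_2-e_3$. Their reflections generate a group $W_r$, and their $W_r$-translates are the \textbf{roots}. A presentation of a surface as an $r$-fold blow-up of $\PP^2$ identifies its Picard group with $I_r$. By Nagata's theorem (\cite{Na}, see also~\cite{Hb}), any two such identifications differ by an element of $W_r$.

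\begin{define}
A \textbf{smooth period datum} of rank $r$ consists of a smooth projective genus $1$ curve $C/k$, a continuous homomorphism $\rho:\Gamma_k\to W_r$, and a $\Gamma_k$-equivariant homomorphism $\phi:I_r\to\Pic(C_{\kb})$ with $\deg\phi(x)=-\kappa\cdot x$. Let $W_\phi$ be generated by the reflections in the roots killed by $\phi$. Two data are \textbf{equivalent} if there are a $k$-isomorphism $j:C\to C'$ and a $g\in W_r$ such that $\phi'\circ g=j_*\circ\phi$ and $g^{-1}\rho'(\gamma)g\in\rho(\gamma)W_\phi$ for all $\gamma$.
\end{define}

\begin{thm}\label{t:smooth}
A log K3 surface with smooth boundary has Picard rank $r\geq1$. The curve $D$, the Galois action on $\Pic(Y_{\kb})$ and the restriction map to $\Pic(D_{\kb})$ give a bijection from the $k$-isomorphism classes of such surfaces to the equivalence classes of smooth period data of rank $r$.
\end{thm}
\begin{proof}
Since the structure is unique, it suffices to classify the pairs $(Y,D)$. We first work over $\kb$. As $X$ is simply connected, $K_Y$ is primitive, so $Y$ is not $\PP^2$, $\FF_0$ or $\FF_2$. Now $Y$ dominates some $\FF_l$, and the image of $D$ is a smooth anticanonical curve, which forces $l\leq2$. The blow-up of $\FF_0$ or $\FF_2$ at a point of this curve dominates $\FF_1$. Hence $Y$ is obtained by blowing up $r\geq1$ points along a smooth plane cubic.

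Conversely, given $C$ and $\phi$, embed $C$ in $\PP^2$ by $\phi(e_0)$ and successively blow up the points $p_i$ of its strict transform defined by $\OO(p_i)=\phi(e_i)$. Call the result $Y_\phi$. Its restriction map is $\phi$, and every pair above arises in this way. The last exceptional curve meets $C$ transversally in one point, so $Y_\phi\setminus C$ is simply connected by~\cite[\S3.3]{Ha}. Its Picard rank is $r$.

We claim that $f\mapsto f_*W_\phi$ is a bijection from the isomorphisms $Y_\phi\to Y_{\phi'}$ which are the identity on $C$ to the cosets $gW_\phi\subseteq W_r$ with $\phi'\circ g=\phi$. The map is defined by Nagata's theorem. If $f$ is an automorphism fixing $C$ pointwise and $f_*\in W_\phi$, then $f_*=1$ by Lemma~\ref{l:walls}. Thus $f$ comes from a projective transformation which fixes a cubic pointwise, and $f=\mathrm{id}$. This gives injectivity.

The correspondence respects composition, so for surjectivity we may take $g=s_\delta$ with $\delta$ a simple root. If $\phi(\delta)=0$, take $f=\mathrm{id}$. Suppose that $\phi(\delta)\neq0$. If $\delta=e_i-e_{i+1}$, then $p_i\neq p_{i+1}$ and we exchange the two blow-ups. If $\delta=e_0-e_1-e_2-e_3$, then $p_1+p_2+p_3$ is not cut out by a line, and we use the quadratic transformation with these three, possibly infinitely near, base points. The claim follows.

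We may now repeat the proof of Theorem~\ref{t:nodal}. For equivalent data, the unique isomorphism which extends $j$ and corresponds to $gW_\phi$ is Galois invariant. For a given datum, the conjugate of $Y_\phi$ by $\gamma$ is $Y_{\phi\circ\rho(\gamma)}$. Hence there is a unique $\gamma$-linear automorphism $f_\gamma$ of $Y_\phi$ which extends the action of $\gamma$ on $C_{\kb}$ and satisfies $(f_\gamma)_*\in\rho(\gamma)W_\phi$. By uniqueness these form a continuous action, and the projective pair $(Y_\phi,C_{\kb})$ descends to $k$.
\end{proof}

\subsection{Affine log K3 surfaces}

For affine surfaces the cone $C^{++}$ can be dispensed with (compare~\cite[Remark 1.10]{GHK}). Call a nodal type \textbf{positive} if some structure carries a divisor $A=\sum c_iD_i$ with $c_i>0$ and $A\cdot D_i>0$ for all $i$. Such an $A$ is nef and big.

Let $L=\bigoplus\ZZ D_i$. For a positive type the Hodge index theorem shows that $L$ is non-degenerate and $\Lambda$ is negative definite. As $L$ is primitive in $\Pic(Y)$, there is a canonical isomorphism $L^*/L\cong\Lambda^*/\Lambda$. A corner blow-up only adds an orthogonal summand $\langle-1\rangle$ to $L$ and to $\Pic(Y)$. We thus get an action of $\BB$ on $\Lambda^*/\Lambda$.

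\begin{prop}\label{p:affine}
For a positive type the following hold.
\begin{enumerate}
\item Every isometry from a surface of this type to a nodal log K3 surface is admissible. In particular, every $\delta\in\Lambda$ with $\delta^2=-2$ is a root.
\item $G$ is the group of pairs in $\BB\times O(\Lambda)$ whose members act in the same way on $\Lambda^*/\Lambda$.
\item $\BB$ preserves the quadratic form $q(x)=x^2\bmod2\ZZ$ on $\Lambda^*/\Lambda$.
\end{enumerate}
A nodal log K3 surface is affine if and only if its type is positive and its period kills no root.
\end{prop}
\begin{proof}
Pull $A$ back to a corner blow-up on which the isometry $(\beta,\mu)$ is defined. Then $A$ and $\mu(A)$ are both nef and big, being effective boundary divisors with the same intersection numbers. So $\mu$ respects the positive cones. It also respects $K=-D$. If $E^2=K\cdot E=-1$, then $E$ or $K-E$ is effective by Riemann--Roch. Since $A\cdot K<0$, the class $E$ is effective if and only if $A\cdot E\geq0$. The same holds for $\mu(A)$, which proves (1).

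Part (2) is now the usual criterion for isometries of a primitive sublattice and of its complement to extend to the ambient unimodular lattice~\cite{Ni}. For (3), write $x\in\Pic(Y)$ as $x_L+x_\Lambda$ with $x_L\in L^*$ and $x_\Lambda\in\Lambda^*$. From $x^2\equiv K\cdot x\pmod2$ we get $x_\Lambda^2\equiv K\cdot x_L-x_L^2\pmod 2$, and the right side is preserved by boundary isomorphisms.

If $X$ is affine then $D$ is the support of an effective ample divisor~\cite{Go}, so the type is positive. For a positive type, the Nakai--Moishezon criterion applied to $A$ shows that $X$ is affine exactly when $X_{\kb}$ contains no complete curve. An irreducible complete curve in $X_{\kb}$ is orthogonal to $A$ and $K$, so it is a $(-2)$-curve, and its class is a root killed by $\phi$. Conversely, if $\phi$ kills a root $\delta$, then $\pm\delta$ is effective by Lemma~\ref{l:walls}. Being orthogonal to $A$, it is supported in $X_{\kb}$.
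\end{proof}

\begin{rem}\label{r:torus}
For a fixed $\rho$, the solutions $\phi$ of~\eqref{e:datum} are the $k$-points of a torus of dimension $r$, and these are Zariski dense. A positive type has finitely many roots. Hence every class in $H^1(k,G)$ is the characteristic class of an affine surface.
\end{rem}

\subsection{Ample log K3 surfaces}\label{ss:ample}

In this subsection we prove Theorem~\ref{t:ample-intro}. Since $D\cdot D_i=a_i+2$, a nodal structure is ample if and only if $X$ is affine and all $a_i\geq-1$. Consider the following table, in which $\Pic(Y)=I_{r+1}$, $D=D_1+D_2$ and $[D_1]=-\kappa-[D_2]$:
$$\begin{array}{c|c|c|c}
\Lambda&\text{range}&(D_1^2,D_2^2)&[D_2]\\ \hline
\tA_r&0\leq r\leq2&(3-r,1)&e_0\\
\tD_r&1\leq r\leq4&(4-r,0)&e_0-e_1\\
\tE_r&1\leq r\leq6&(5-r,-1)&e_1
\end{array}$$
The first column is the orthogonal complement of $\kappa$ and $[D_2]$. It is the negative definite root lattice of that name, with the conventions $\tA_0=0$ and
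$$\tD_1=\langle-4\rangle,\quad\tD_2=\tA_1\oplus\tA_1,\quad\tD_3=\tA_3,$$
$$\tE_1=\langle-8\rangle,\quad\tE_2=\begin{pmatrix}-2&1\\1&-4\end{pmatrix},\quad\tE_3=\tA_2\oplus\tA_1,\quad\tE_4=\tA_4,\quad\tE_5=\tD_5.$$
The discriminants in the three rows have absolute values $r+1$, $4$ and $9-r$, so the thirteen lattices are distinct.

\begin{prop}\label{p:types}
Each entry of the table defines a type, and these are exactly the types of ample nodal log K3 surfaces.
\end{prop}
\begin{proof}
We work over $\kb$. Start with an ample structure and contract $(-1)$-curves of $D$ for as long as $n\geq3$. The structure stays ample. Suppose that we stop with $n\geq3$, so that all $a_i\geq0$. By the Hodge index theorem, two linearly independent classes of non-negative square cannot be orthogonal. Hence $n=3$. As $\Pic(Y)$ has rank $10-D^2=4-\sum a_i\geq3$, the sequence is $(c,0,0)$ with $c\in\{0,1\}$. Blowing up the node between the last two curves and contracting their strict transforms gives $(c+2,1)$.

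We may therefore assume that the sequence is $(a,b)$ with $a\geq b\geq-1$. Then $r=4-a-b$, and $L$ has determinant $ab-4$. This determinant is negative, and it equals $-1$ if $r=0$. These conditions leave precisely the thirteen pairs in the table.

If $b=1$, then $|D_2|$ defines a birational morphism to $\PP^2$. If $b=0$, it defines a conic bundle with $r\geq1$ singular fibers, and contracting a suitable component in each of them gives $\FF_1$. If $b=-1$, we contract $D_2$ and obtain a del Pezzo surface. It is not $\PP^1\times\PP^1$, since $D_1+2D_2$ would then be divisible by $2$, contrary to Lemma~\ref{l:toric}. So it dominates $\PP^2$. In each case $[D_2]$ is as in the table, and by Proposition~\ref{p:affine}(1) this determines the type.

For existence, take a conic and a transversal line in $\PP^2$. For $\tA_r$ blow up $r+1$ general points of the conic. For $\tD_r$ blow up one general point of the line and $r$ of the conic. For $\tE_r$ take a nodal cubic, blow up the node and $r$ smooth points, and include the first exceptional curve in $D$. Condition (2) of Lemma~\ref{l:toric} holds in each case. These types are positive, with $A=D$, and a period which kills no root gives an ample surface.
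\end{proof}

Let $\sigma\in\BB$ be the involution which fixes the two vertices of the graph $(a,b)$ and exchanges its two edges. It reverses the orientation and acts trivially on $\Lambda^*/\Lambda$.

\begin{prop}\label{p:groups}
For the thirteen types, $\BB$ is as in Theorem~\ref{t:ample-intro}, and $G=W(\Lambda)\rtimes\BB$. Here $\beta\in\BB$ acts on $\Lambda$ by the unique isometry which preserves a fixed Weyl chamber and induces the action of $\beta$ on $\Lambda^*/\Lambda$.
\end{prop}
\begin{proof}
Extend $(a_1,a_2)=(a,b)$ periodically. Starting from the standard basis $u_0,u_1$ of $\ZZ^2$, define $u_i$ for $i\in\ZZ$ by
\begin{equation}\label{e:fan}
u_{i-1}+a_iu_i+u_{i+1}=0.
\end{equation}
Consecutive vectors form positive bases. We lift this chain of cones to the universal cover $P$ of $\RR^2\setminus\{0\}$. Let $\widetilde{\GL}$ be the group of all lifts to $P$ of elements of $\GL_2(\ZZ)$. The shift $u_i\mapsto u_{i+2}$ is an element $\widetilde M\in\widetilde{\GL}$ lifting
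$$M=\begin{pmatrix}-1&b\\-a&ab-1\end{pmatrix}.$$
The trace $ab-2$ is at most $1$, so $M$ has no positive eigenvalue. The rays through the $u_i$ therefore have no limit ray in $P$, and the cones cover $P$.

A corner blow-up inserts a vector $u_i+u_{i+1}$ and its $\widetilde M$-translates, and~\eqref{e:fan} then holds with the new self-intersections. Thus corner blow-ups correspond to $\widetilde M$-invariant unimodular refinements of our fan. A boundary automorphism lifts to a bijection between two such fans which respects~\eqref{e:fan}. It is therefore given by an element of the normalizer $N$ of $\langle\widetilde M\rangle$ in $\widetilde{\GL}$, unique modulo $\langle\widetilde M\rangle$. Conversely, any element of $N$ maps a sufficiently fine invariant unimodular refinement to another one. Hence $\BB=N/\langle\widetilde M\rangle$.

Since $\widetilde M$ moves all rays forward, the orientation preserving part $N^+$ of $N$ centralizes it. Commuting elements of $\SL_2(\RR)$ have commuting lifts, so $N^+$ is the preimage of the centralizer of $M$ in $\SL_2(\ZZ)$. Let $z$ be the lift of $-1$ which rotates by $\pi$. The angle from $u_0$ to $u_2$ lies in $(0,2\pi)$, and it exceeds $\pi$ exactly when $a>0$. There are three cases.

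For $\tA_0,\tA_1,\tA_2,\tE_6$ the trace is $1,0,-1,-1$. In a suitable metric $\widetilde M$ is then a rotation by $5\pi/3$, $3\pi/2$, $4\pi/3$, $2\pi/3$ respectively. The group $N^+$ is generated by the rotation by $\pi/3$, $\pi/2$, $\pi/3$, $\pi/3$. The quotients are cyclic of orders $5,3,4,2$, and $\sigma$ acts on them by inversion.

For $\tD_4$ we have $\widetilde M=z$, and so $\BB=\PGL_2(\ZZ)$.

In the remaining cases $M\neq-1$ has trace at most $-2$. Then $N^+=\langle z\rangle\times\langle\tau\rangle$, where $\tau$ has infinite order and fixes a ray. A power of $\tau$ moves every ray by less than $\pi$, so $\widetilde M=z\tau^j$ with $j\neq0$. The quotient is infinite cyclic, and $z$ has non-trivial image in it. As $\sigma$ inverts $z$, we get $\BB=\DD_\infty$.

It remains to compute $G$. For all thirteen lattices the map $O(\Lambda)/W(\Lambda)\to O(q)$ is bijective. Indeed, for $\tD_2$ and $\tD_4$ both sides are the symmetry group of the Dynkin diagram. For the others $O(\Lambda)=\pm W(\Lambda)$, the group $\Lambda^*/\Lambda$ is cyclic of order at most $8$, and $-1\in W(\Lambda)$ exactly when this order is at most $2$. Moreover $O(q)=\{\pm1\}$; in order $8$, note that multiplication by $\pm3$ changes the value of $q$ on a generator by an odd integer. By Proposition~\ref{p:affine}, the map $G\to\BB$ is onto with kernel $W(\Lambda)$. The stabilizer of a Weyl chamber splits it.
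\end{proof}

\begin{thm}\label{t:ample}
Let $X$ be an affine log K3 surface over $k$ of one of the thirteen types. If the type is one of $\tE_1,\dots,\tE_5$, then $X$ is ample if and only if the image of $\Gamma_k$ in $\BB$ lies in a conjugate of $\langle\sigma\rangle$. For the other eight types $X$ is always ample.
\end{thm}
\begin{proof}
A structure on $X_{\kb}$ descends to $k$ exactly when it is fixed by the image of $\Gamma_k$ in $\BB$, which is finite. So we must decide which finite subgroups of $\BB$ fix a structure with all $a_i\geq-1$.

The types $\tA_0$ and $\tA_1$ have structures $(1,0,0)$ and $(0,0,0)$, by the proof of Proposition~\ref{p:types}. Blowing up the two nodes on the $1$-curve turns the first into a pentagon of $(-1)$-curves. Blowing up both nodes of $(1,1)$ gives a square of $(-1)$-curves for $\tA_2$. The type $\tE_6$ has the structure $(-1,-1)$. The pentagon, the triangle $(0,0,0)$, the square and the graph $(-1,-1)$ have $10,6,8,4$ automorphisms, so each is fixed by all of $\BB$.

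For $\tD_4$, the structure $(0,0)$ and its corner blow-up $(-1,-1,-1)$ have stabilizers of orders $4$ and $6$. Every finite subgroup of $\PGL_2(\ZZ)=\DD_2*_{\ZZ/2}\DD_3$ is conjugate into one of the factors, and hence into one of these stabilizers.

A non-trivial finite subgroup of $\DD_\infty$ is generated by a reflection, and there are two conjugacy classes of reflections. For $\tD_1,\tD_2,\tD_3$, the structure $(a,0)$ is fixed by $\sigma$. Its corner blow-up $(a-1,-1,-1)$ is fixed by the reflection $\sigma'$ which exchanges the last two curves. The group $L^*/L$, of order $4$, is generated by the dual basis $g_0,g_1,g_2$ subject to
$$(a-1)g_0+g_1+g_2=g_0-g_1+g_2=g_0+g_1-g_2=0.$$
If $g_1=g_2$ it would have order at most $2$. So $\sigma'$ acts non-trivially on it and is not conjugate to $\sigma$. Both classes are therefore accounted for.

Finally, take an ample structure of type $\tE_r$ with $r\leq5$. The contractions in the proof of Proposition~\ref{p:types} must end at $(5-r,-1)$. The blow-up of either node of this structure contains a $(-2)$-curve, so no contraction took place. The ample structures thus form the single orbit of structures with sequence $(5-r,-1)$, and their stabilizers are the conjugates of $\langle\sigma\rangle$.
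\end{proof}

Together with Propositions~\ref{p:affine}, \ref{p:types} and~\ref{p:groups}, this proves Theorem~\ref{t:ample-intro}.

\begin{example}
For $\tA_1$ the period is an element $\phi\in\kb^*$, and the surface is ample when $\phi\neq1$. We may write $G\cong\{\pm1\}\times\DD_3$ so that the first factor inverts $\phi$ and the second fixes it. If $\phi\neq-1$, the first component of $\rho$ is determined by $\phi$. Hence the ample surfaces of this type correspond bijectively to pairs consisting of an \'etale cubic $k$-algebra and either an element $\phi+\phi^{-1}\in k\setminus\{\pm2\}$ or, when $\phi=-1$, a class in $k^*/k^{*2}$.
\end{example}

\subsection{Log K3 surfaces with Picard rank $0$}

\begin{thm}\label{t:rank0}
Every log K3 surface $X$ of Picard rank $0$ is ample and nodal of type $\tA_0$. The map $X\mapsto\alpha_X$ is a bijection from the $k$-isomorphism classes of these surfaces to $H^1(k,\DD_5)$.
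\end{thm}
\begin{proof}
By Theorem~\ref{t:smooth} the surface is nodal. By Lemma~\ref{l:toric}, a toric model over $\kb$ involves two blow-ups, and $v_1,v_2$ form a basis of $\ZZ^2$. After further corner blow-ups its fan refines the fan with rays $v_1$, $v_2$, $-v_1-v_2$. So $X_{\kb}$ has a structure obtained from a triangle in $\PP^2$ by blowing up one point on each of two sides. Its sequence is $(1,0,0)$, and $\Lambda=0$. Thus $X_{\kb}$ is affine by Proposition~\ref{p:affine}, and ample of type $\tA_0$. Theorem~\ref{t:ample} shows that $X$ is ample over $k$. Since $G=\DD_5$ and there is only one period, the bijection follows from Theorem~\ref{t:nodal}.
\end{proof}

\begin{rem}
Ampleness is not automatic in Picard rank $1$, for two separate reasons. First, if $k$ has a quadratic extension, then Remark~\ref{r:torus} and Theorem~\ref{t:ample} give surfaces of type $\tE_1$ which are ample over $\kb$ but not over $k$. Second, there are infinitely many types. Indeed, in the toric boundary of $\FF_l$ blow up a point on each of the two fibers and a point on the section $s$ with $s^2=l$. This gives a log K3 surface by Lemma~\ref{l:toric}, and $\Lambda$ is generated by $s-e_1-e_2-le_3$, of square $-(l^2-l+2)$.
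\end{rem}

\section{Integral points}\label{s:points}

From now on $k$ is a number field.

\subsection{Zariski density}\label{ss:zariski}

Theorem~\ref{t:zariski} follows from the next two propositions. The first is an instance of Runge's method, like Harpaz's argument for $\tA_0$; compare the obstruction at infinity of Jahnel and Schindler~\cite{JS}.

\begin{prop}\label{p:runge}
Let $X$ be ample of type $\tA_0$, $\tA_1$ or $\tA_2$, with splitting field $k$. If $|S|=1$, then $\X(\OO_S)$ is not Zariski dense for any model $\X$.
\end{prop}
\begin{proof}
Let $(Y,D)$ be the pentagon, triangle or square from the proof of Theorem~\ref{t:ample}. Let $F$ run over the sides of the triangle, or over the sums of two adjacent sides in the other two cases. Each $F$ is defined over $k$ and is a fiber of a conic bundle. So there is a non-constant function $f_F\in k[X]$ which is regular on $Y\setminus F$.

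The open sets $Y\setminus F$ cover $Y$. Write $S=\{v\}$. Since $Y(k_v)$ is compact, $\min_F|f_F|_v$ is bounded on $X(k_v)$. On $\X(\OO_S)$ the functions $f_F$ take values in a fixed fractional ideal, which is discrete in $k_v$. Hence $\X(\OO_S)$ lies in finitely many fibers of the $f_F$.
\end{proof}

\begin{prop}
Let $X/\QQ$ be ample of type $\tD_r$ or $\tE_r$, with $\alpha_X=0$. Then $\X(\ZZ)$ is Zariski dense for some model $\X$.
\end{prop}
\begin{proof}
As $\alpha_X=0$, the structure in the table of \S\ref{ss:ample} is defined over $\QQ$, and so are its nodes and all its $(-1)$-curves. Contract the curves of classes $e_0-e_1-e_2$ and $e_3,\dots,e_{r+1}$, each of which meets $D$ transversally in one point. We get a quadric with a rational point and invariant rulings, that is, $\PP^1\times\PP^1$.

The image of $D_2$ is a fiber $t=\infty$. The image of $D_1$ is the graph $t=f(s)$ of a function of degree $2$ with two rational simple poles. After a change of coordinates, $f(s)=s+c/s$ with $c$ a non-zero integer. The complement of these two curves is an open subset of $X$. Putting $s=u/v$ we thus obtain a dominant morphism to $X$ from the surface
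$$Z:\quad u^2-tuv+cv^2=1.$$
For $t=2m$ this is the Pell equation $(u-mv)^2-(m^2-c)v^2=1$, which has infinitely many integer solutions for every large $m$. So $Z(\ZZ)$ is Zariski dense. Choose generators of $\QQ[X]$ whose pullbacks are polynomials in $u,v,t$ with integer coefficients. They define a model $\X$ for which $Z(\ZZ)$ maps into $\X(\ZZ)$.
\end{proof}

\subsection{A counter-example to logarithmic growth}\label{ss:counter}

By Theorem~\ref{t:rank0} and~\cite[\S3.4]{Ha}, the log K3 surface of Picard rank $0$ with splitting field $k$, respectively a quadratic extension $k(\sqrt a)$, is given by
\begin{align}
(xy-1)t&=x-1,\label{e:split}\\
(x^2-ay^2)t&=y-1.\label{e:quadratic}
\end{align}
The first equation defines a smooth scheme over $\ZZ$. The second defines a smooth scheme over $\OO_S$ when $2,a\in\OO_S^*$.

We will exploit the classical fact that cyclotomic factorization gives the numbers $\theta^n-1$ very many divisors. Let $\Phi_d$ be the $d$-th cyclotomic polynomial.

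\begin{lem}\label{l:cyclotomic}
Let $\theta$ be a non-zero algebraic number which is not a root of unity. Then for some $d_0\geq1$ the numbers $\Phi_d(\theta)$, $d>d_0$, are multiplicatively independent.
\end{lem}
\begin{proof}
By Schinzel's theorem on primitive divisors~\cite{Sc}, for every large $d$ there is a prime at which $\theta$ is a unit whose reduction has order exactly $d$. At this prime $\Phi_d(\theta)$ has positive valuation, while $\Phi_e(\theta)$ is a unit for $e<d$. Apply this to the largest index in a relation.
\end{proof}

\begin{thm}\label{t:counter}
Suppose that $\X$ is given by~\eqref{e:split} and $|S|\geq2$, or that $\X$ is given by~\eqref{e:quadratic} and $2,a\in\OO_S^*$. Then~\eqref{e:lower} holds for every dense open $U\subseteq X$, every $c<\log2$ and all large $B$.
\end{thm}
\begin{proof}
Let $n$ be the product of the first $m$ odd primes. In each case we choose a number $\theta$, take $d_0$ from Lemma~\ref{l:cyclotomic}, and attach an integral point to every set $J$ of divisors $d>d_0$ of $n$. There are at least $2^{2^m-d_0}$ such sets.

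For~\eqref{e:split}, let $\theta\in\OO_S^*$ have infinite order, and put
$$x=\prod_{d\in J}\Phi_d(\theta),\qquad y=-\prod_{d\mid n,\ d\notin J}\Phi_d(\theta),\qquad t=\theta^{-n}(1-x).$$
Then $xy-1=-\theta^n$, so this is a point of $\X(\OO_S)$. Different sets $J$ give different points by Lemma~\ref{l:cyclotomic}. All of them lie on the irreducible conic $C_n\subseteq X$ given by $xy=1-\theta^n$.

For~\eqref{e:quadratic}, choose $\theta\in\{\sqrt a,2\sqrt a\}$ which is not a root of unity. When $t\neq0$ the equation is equivalent to
$$(2aty+1)^2-a(2tx)^2=1+4at.$$
Put $t=-\theta^{2n}/(4a)\in\OO_S^*$ and
$$\eta_J=\prod_{d\in J}\Phi_d(\theta)\prod_{d\mid n,\ d\notin J}\Phi_d(-\theta)\in\OO_S[\sqrt a].$$
Since $n$ is odd, $\eta_J$ has norm $(\theta^n-1)(-\theta^n-1)=1+4at$. So the equation $(2aty+1)+2tx\sqrt a=\eta_J$ defines a point of $\X(\OO_S)$. For odd $d>1$ we have $\Phi_d(-\theta)=\Phi_{2d}(\theta)$, so these points are again distinct by Lemma~\ref{l:cyclotomic}. They lie on the irreducible conic $C_n\subseteq X$ cut out by this value of $t$.

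In both cases the conics $C_n$ are pairwise distinct. Let $F$ be a polynomial which vanishes on $X\setminus U$ but not on $X$. For large $m$ it does not vanish on $C_n$, and then at most $2\deg F$ of our points lie outside $U$.

Let $h$ be the absolute logarithmic height. Each product above has at most $n$ factors of the form $\pm\theta-\zeta$ with $\zeta$ a root of unity, so its height is at most $n(h(\theta)+\log2)$. Hence $h(x),h(y),h(t)=O(n)$, uniformly in $J$. On $X(k)$ we have $\log H=O(1+h(x)+h(y)+h(t))$, so our points satisfy $\log H=O(n)$.

Now choose $\varepsilon\in(0,1)$ with $c<(1-\varepsilon)\log2$, and take
$$m=\left\lfloor(1-\varepsilon)\frac{\log\log B}{\log\log\log B}\right\rfloor.$$
The prime number theorem gives $\log n\sim m\log m$, so $n=o(\log B)$. For large $B$ all our points therefore have height at most $B$, and
$$N_U(B)\geq2^{2^m-d_0}-2\deg F.$$
Since $2^m\geq\frac12(\log B)^{(1-\varepsilon)\log2/\log\log\log B}$, this implies~\eqref{e:lower}.
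\end{proof}

For $c>0$ the right side of~\eqref{e:lower} grows faster than every power of $\log B$. Together with Proposition~\ref{p:runge}, this proves Theorem~\ref{t:counter-intro}. The classification shows that no surface of Picard rank $0$ escapes this phenomenon.

\begin{cor}
Let $\X$ be a model of a log K3 surface of Picard rank $0$. After replacing $k$ by an extension of degree $1$ or $5$, the bound of Conjecture~\ref{c:log} fails for $\X$ for all sufficiently large $S$.
\end{cor}
\begin{proof}
Every subgroup of $\DD_5$ has a subgroup of index $1$ or $5$ whose order is at most $2$. Over the corresponding extension, $X$ is isomorphic to~\eqref{e:split} or~\eqref{e:quadratic}. The isomorphism extends to the models once $S$ is large enough, and Theorem~\ref{t:counter} applies.
\end{proof}

\begin{rem}
At the points constructed above, $xy-1$ or $t$ is an $S$-unit. These points are therefore contained in a thin set, although they are Zariski dense. We do not know whether Conjecture~\ref{c:log} becomes true when one may remove a thin set in place of a closed one.
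\end{rem}

\end{document}
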